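# The largest number of alleles that selection can maintain in a finite population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equilibrium of the infinitely many alleles model with arbitrary diploid viabilities. For every population size, mutation rate and strength of selection, we determine to within two alleles the largest effective number of alleles that can be maintained. Symmetric overdominance, which Kimura and Crow took as the extreme case, is optimal within this margin.

## 1 Introduction

In 1964, Kimura and Crow [9] asked how many alleles can be maintained at one locus in a finite population. Mutation creates alleles, random drift removes them, and selection in favour of heterozygotes slows their loss. They measured the outcome by the effective number of alleles $n_e$, the inverse of the probability that two random genes are identical. Without selection, they found $n_e=1+\theta$, where $\theta=4Nu$, $N$ is the population size and $u$ is the mutation rate.

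As the extreme case favourable to polymorphism, they studied symmetric overdominance: all heterozygotes have viability $1$ and all homozygotes have viability $1-s$. Their computation for this scheme is approximate, since it treats the homozygosity of the population as a constant.

The question remains relevant because of the diversity of immune genes. Takahata [13] built his theory of the major histocompatibility complex on the symmetric scheme. Whether heterozygote advantage with unequal viabilities can explain this diversity is still debated, see De Boer et al. [4], Siljestam and Rueffler [12] and Cherry [1].

Most quantitative work concerns particular schemes. Watterson [14] studied the exact equilibrium under symmetric overdominance, and Maruyama and Nei [11] simulated overdominant models. Limit theorems for the symmetric scheme were proved by Joyce, Krone and Kurtz [8] and by Dawson and Feng [3] for large mutation rates, and by Zhou [16] for small ones. For an infinite population, Lewontin, Ginzburg and Tuljapurkar [10] showed that random viabilities rarely support many alleles. This says that typical schemes are poor, but it does not bound the best one. The equilibrium law is known for an arbitrary scheme, by Wright's formula [15] and its extension to infinitely many alleles [2, 5]. To our knowledge, however, the maximum of $n_e$ over all schemes has not been determined, nor has the symmetric scheme been proved to come close to it.

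The purpose of this article is to solve this extremal problem. Let $n^*>0$ be the solution of
$$\int_0^1\theta(1-x)^{\theta-1}\Big(1-sx^2+\frac{2s}{n^*}\,x(1-x)\Big)^{2N}dx=1 .$$
We prove that every scheme whose homozygotes have a disadvantage of at most $s$ satisfies $n_e\le n^*+2$, while symmetric overdominance satisfies $n_e\ge n^*+s$. No limit is taken, and the case $s=1$ covers all bounded viability schemes. When $s,\theta$ are fixed and $N\to\infty$, the largest effective number of alleles and the largest mean number of alleles among $2N$ genes are both equivalent to
$$\sqrt{\frac{4Ns}{\ln N}}\,.$$
We do not decide whether the symmetric scheme is the exact maximiser, that is, whether the margin $2-s$ can be removed.

Section 2 contains the statements, an outline of the argument and the only external result that we need. The proofs occupy sections 3 to 6.

## 2 Main Result

We fix $N\ge1$, $\theta>0$ and $s\in(0,1]$, and we set $M=2N$. Alleles are labelled by the points of $[0,1]$, and each mutation produces a uniform label. A population is a probability measure
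$$X=\sum_i X_i\,\delta_{\xi_i},$$
where $X_i$ is the frequency of the allele $\xi_i$. The neutral equilibrium $P$ is the Dirichlet process: the frequencies have the Poisson–Dirichlet law of parameter $\theta$, and the labels are independent and uniform. We write $E$ for expectations in the neutral model.

A viability scheme is a symmetric Borel function $w:[0,1]^2\to[0,1]$ whose mean viability
$$\overline w(X)=\iint w(\xi,\xi')\,X(d\xi)\,X(d\xi')$$
is not $P$–almost surely zero. We denote by $\mathcal W_s$ the set of the schemes such that
$$\forall\xi\in[0,1]\qquad w(\xi,\xi)\ge1-s .$$
No further condition is put on the heterozygotes. Symmetric overdominance is the scheme
$$w^*(\xi,\xi')=1-s\,1_{\xi=\xi'} .$$
The equilibrium of the diffusion model under mutation, selection and drift is given by Wright's formula, which we take as our definition:
$$P_w(dX)=\frac{\overline w(X)^{M}}{E(\overline w^{\,M})}\,P(dX).$$
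The homozygosity and the effective number of alleles are
$$F(X)=\sum_iX_i^2,\qquad n_e(w)=\frac1{E_w(F)} .$$

For $n>0$ and $0\le x<1$, we define
$$r_n(x)=1-sx^2+\frac{2s}{n}\,x(1-x),\qquad q_n(x)=\theta(1-x)^{\theta-1}r_n(x)^M .$$
The integral $I(n)=\int_0^1q_n$ is continuous and strictly decreasing in $n$. It tends to $+\infty$ as $n\to0$, and to a limit smaller than $1$ as $n\to\infty$. Hence there is a unique $n^*=n^*(N,\theta,s)$ such that $I(n^*)=1$. We write
$$r=r_{n^*},\qquad q=q_{n^*},\qquad y=\frac1{n^*+2}<\frac12 .$$

**Theorem 2.1.** *For all $N\ge1$, $\theta>0$ and $s\in(0,1]$,*
$$n^*+s\ \le\ n_e(w^*)\ \le\ \sup_{w\in\mathcal W_s}n_e(w)\ \le\ n^*+2 .$$
*In particular, $n_e(w)\le n_e(w^*)+2-s$ for every $w\in\mathcal W_s$. Moreover, for every $w\in\mathcal W_s$ and every non-increasing function $g:[0,1]\to\mathbb R$,*
$$E_w\Big(\sum_iX_i\,g(X_i)\Big)\ \le\ \frac{\int_0^{1/2}g\,q}{\int_0^{1/2}q}\,.\tag{1}$$

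Our second result deals with strong selection. Let $K_k$ be the number of distinct alleles among $k$ genes drawn independently from $X$. We also draw a single gene from $X$. We call $\xi$ its allele, $V$ the frequency of this allele and $Y$ the rest of the population, renormalised, so that
$$X=V\delta_\xi+(1-V)Y .$$
The disadvantage of the corresponding homozygote is
$$\Delta=1-\frac{w(\xi,\xi)}{\overline w(Y)},$$
with the convention that $\Delta=0$ if $\overline w(Y)=0$.

**Theorem 2.2.** *Set $\sigma=2Ns$ and $\Lambda=\ln(\sigma/\theta^2)$. Suppose that $N,\theta,s$ vary in such a way that*
$$\Lambda\to\infty,\qquad \Lambda/\sigma\to0 .\tag{2}$$
*Then $n^*\sim\sqrt{2\sigma/\Lambda}$, and the following statements hold.*

* *If $k/n^*\to\infty$ and $\ln(k/n^*)=O(\Lambda)$, then*
$$\sup_{w\in\mathcal W_s}E_w(K_k)\ \sim\ E_{w^*}(K_k)\ \sim\ n^* .$$
* *If $w\in\mathcal W_s$, which may depend on the parameters, satisfies $n_e(w)\sim n^*$, then $n^*V\to1$ and $\Delta/s\to1$ in probability under $P_w$.*

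The first statement applies when $s,\theta$ are fixed and $k=2N$. The second one is a converse. Under a nearly optimal scheme, a typical gene belongs to an allele of frequency close to $1/n^*$, whose homozygote suffers almost the largest disadvantage allowed.

### 2.1 Sketch of proof

Since $E_w(F)=E_w(V)$, it is enough to study the density $p$ of $V$. When the frequency $x$ of one allele varies and the other alleles keep their proportions, the mean viability is a quadratic polynomial in $x$ with random coefficients. The density $p$ is expressed through the $L^M$ norm of this polynomial. The density $q$ has the same form, with deterministic coefficients.

Minkowski's inequality shows that $p-q$ changes sign at most once on $[0,1/2]$, from negative to positive. This yields (1). The crossing argument does not extend to $[1/2,1]$, so we control this interval by comparing the points $x$ and $1-x$. An integration by parts provides a function of mean zero under $q$, which lies below a multiple of $x-y$. Testing $p$ against a truncation of this function gives $E_w(V)\ge y$. The lower bound on $n_e(w^*)$ follows from Jensen's inequality.

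### 2.2 The comparison density and related models

For small $x$ and large $n^*$, the function $q(x)/x$ is approximately proportional to
$$x^{-1}\exp\big(-\theta x-\sigma(x-1/n^*)^2\big).$$
This is the approximate frequency spectrum of Kimura and Crow [9] for the symmetric scheme, see also Ewens [6]. Thus a small modification of their formula is a rigorous bound for every scheme.

The equilibrium is often written in the weak selection scaling, with a density proportional to $\exp\iint A\,dX\,dX$ with respect to $P$ [2, 5]. Suppose that $A$ is symmetric and bounded, that $A\le0$ and that $A(\xi,\xi)\ge-\sigma$. We apply theorem 2.1 to $w=1+A/M$ and $s=\sigma/M$, and we let $M\to\infty$. By dominated convergence, the effective number of alleles for $A$ exceeds the one for $-\sigma1_{\xi=\xi'}$ by at most $2$.

The upper bound $n_e\le n^*+2$ also holds for any parent-independent mutation law on a finite or standard Borel set of alleles. Indeed, such a law is an image of the uniform law, and identifying labels can only increase $F$. We do not treat mutation laws which depend on the parent.

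### 2.3 The frequency of a sampled allele

We use the classical invariance of the Dirichlet process under size-biased deletion (see [7], chapter 2): *in the neutral model, $V,\xi,Y$ are independent, $V$ has the density $\theta(1-x)^{\theta-1}$, $\xi$ is uniform and $Y$ has the law $P$.*

Let us set
$$a=w(\xi,\xi),\qquad b=\int w(\xi,\xi')\,Y(d\xi'),\qquad c=\overline w(Y),$$
$$W(x)=\overline w\big(x\delta_\xi+(1-x)Y\big)=(1-x)^2c+2x(1-x)\,b+x^2a .$$
We denote by $\|\cdot\|$ the $L^M$ norm with respect to the neutral law of $(\xi,Y)$. We have $\overline w(X)=W(V)$ and $E(\overline w^{\,M})=\|c\|^M$. Therefore the density of $V$ under $P_w$ is
$$p(x)=\theta(1-x)^{\theta-1}R(x)^M,\qquad R(x)=\frac{\|W(x)\|}{\|c\|}.\tag{3}$$
The function $R$ is continuous and $R(0)=1$. For every bounded Borel function $g$,
$$E_w\Big(\sum_iX_i\,g(X_i)\Big)=\int_0^1g\,p .\tag{4}$$
If $w\in\mathcal W_s$, then, since $c\le1$,
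$$a\ge(1-s)\,c .\tag{5}$$
Finally, $r_n$ is the polynomial $W$ associated to the coefficients
$$(a,b,c)=\Big(1-s,\ 1+\frac sn,\ 1\Big),\tag{6}$$
for which (5) is an equality.

## 3 Stochastic bounds

### 3.1 Frequencies below one half

In this subsection $w$ is any scheme, and $H$ is an event, determined by $(\xi,Y)$, on which (5) holds. We set
$$R_H(x)=\frac{\|W(x)1_H\|}{\|c\|},\qquad p_H(x)=\theta(1-x)^{\theta-1}R_H(x)^M,\qquad\psi_H=\frac{p_H}{q} .$$
Thus $P_w(V\in dx,\,H)=p_H(x)\,dx$. When $w\in\mathcal W_s$, we can take for $H$ the whole space, and we then write $\psi=p/q$.

**Lemma 3.1.** *The function $\max(1,\psi_H)$ is non-decreasing on $[0,1/2]$.*

*Proof.* We have $\psi_H(0)\le1$. Let $0<x<x'\le1/2$ and set
$$t=\frac x{1-x},\qquad t'=\frac{x'}{1-x'},\qquad\lambda=\frac{x(1-x)}{x'(1-x')} .$$
The coefficient $b$ cancels in the difference
$$W(x)-\lambda W(x')=x(1-x)(t'-t)\Big(\frac c{tt'}-a\Big).$$
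Hence, on $H$, we have $0\le W(x)\le\lambda W(x')+\mu c$, where
$$\mu=x(1-x)(t'-t)\Big(\frac1{tt'}-(1-s)\Big).$$
We have $\mu\ge0$ because $tt'\le1$. The same computation with the coefficients (6) gives $r(x)=\lambda r(x')+\mu$. By Minkowski's inequality,
$$R_H(x)\le\lambda R_H(x')+\mu\le\max\Big(1,\frac{R_H(x')}{r(x')}\Big)\,r(x).$$
Since $\psi_H=(R_H/r)^M$, the lemma follows. ∎

**Corollary 3.2.** *For $0<z<1/2$,*
$$P_w(V\le z,\ H)\le\frac{\int_0^zq}{\int_z^{1/2}q}\,.$$

*Proof.* Let $L=\max(1,\psi_H(z))$. By lemma 3.1, $p_H\le Lq$ on $[0,z]$. It is therefore enough to show that $L\int_z^{1/2}q\le1$. This is clear if $L=1$. If $L>1$, then $p_H\ge Lq$ on $[z,1/2]$, and we use $\int_0^1p_H\le1$. ∎

**Corollary 3.3.** *Inequality (1) holds for every $w\in\mathcal W_s$.*

*Proof.* Let $L=1/\int_0^{1/2}q$, so that $L\ge1$, and let $d=p-Lq1_{[0,1/2]}$. The integral of $d$ is zero. By lemma 3.1, there exists $z\in[0,1/2]$ such that $d\le0$ on $(0,z)$ and $d\ge0$ on $(z,1)$. For $g$ non-increasing, we get
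$$\int_0^1g\,d=\int_0^1\big(g-g(z)\big)\,d\le0,$$
and we conclude with (4). ∎

### 3.2 Frequencies above one half

Let $w\in\mathcal W_s$. For $0<x\le1/2$, we have
$$r(x)=r(1-x)+s(1-2x).\tag{7}$$
We define
$$\beta(x)=\frac{r(1-x)}{r(x)}\in(0,1],\qquad\rho(x)=\Big(\frac x{1-x}\Big)^{\theta-1}\beta(x)^{M-1}.$$

**Lemma 3.4.** *Let $L\ge1$ and $d=p-Lq$. Then*
$$\forall x\in(0,1/2]\qquad d(1-x)\ge\rho(x)\,d(x).$$

*Proof.* By (5),
$$W(x)=W(1-x)+(1-2x)(c-a)\le W(1-x)+s(1-2x)\,c .$$
Minkowski's inequality yields $R(x)\le R(1-x)+s(1-2x)$. Let us write
$$\beta=\beta(x),\qquad v=L^{1/M}r(x),\qquad D=R(x)-v\ge-v .$$
By (7), we have $v-\beta v=L^{1/M}s(1-2x)\ge s(1-2x)$. It follows that
$$R(1-x)\ge(\beta v+D)_+ .$$
We claim that
$$(\beta v+D)_+^M-(\beta v)^M\ \ge\ \beta^{M-1}\big((v+D)^M-v^M\big).$$
The difference between the two sides vanishes at $D=0$, and its derivative in $D$ is
$$M\big((\beta v+D)_+^{M-1}-(\beta v+\beta D)^{M-1}\big).$$
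This derivative is non-positive on $[-v,0]$ and non-negative on $[0,\infty)$, which proves the claim. Consequently,
$$d(1-x)=\theta x^{\theta-1}\big(R(1-x)^M-(\beta v)^M\big)\ge\theta x^{\theta-1}\beta^{M-1}\big(R(x)^M-v^M\big),$$
and the last expression equals $\rho(x)d(x)$. ∎

### 3.3 Symmetric overdominance

**Proposition 3.5.** *We have $n_e(w^*)\ge n^*+s$.*

*Proof.* For the scheme $w^*$ we have, almost surely,
$$a=1-s,\qquad b=1,\qquad c=1-sF(Y)\in(0,1].$$
Weighting the neutral law of $Y$ by $c^M/\|c\|^M$ produces the law $P_{w^*}$. Thus, by Jensen's inequality,
$$R(x)=\Big(E_{w^*}\big((W(x)/c)^M\big)\Big)^{1/M}\ge(1-x)^2+2x(1-x)\,E_{w^*}\Big(\frac1{1-sF}\Big)+(1-s)x^2 .$$
Let $n=n_e(w^*)-s$. This number is positive because $F<1$ almost surely. Again by Jensen's inequality,
$$E_{w^*}\Big(\frac1{1-sF}\Big)\ge\frac1{1-s/n_e(w^*)}=1+\frac sn .$$
Comparing with (6), we see that $R\ge r_n$, whence $I(n)\le\int_0^1p=1$. Since $I$ is strictly decreasing, $n\ge n^*$. ∎

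## 4 Estimate of the mean frequency

Throughout this section $w$ belongs to $\mathcal W_s$. Our goal is to prove that $E_w(V)\ge y$.

### 4.1 A function of mean zero

For $0\le x<1$, we define
$$m(x)=\frac{r(x)}{1-x}=1+\Big(1+\frac{2s}{n^*}\Big)x+(1-s)\frac{x^2}{1-x},$$
$$\chi(x)=\frac{x-y}{m(x)},\qquad\ell(x)=\frac{x-y}{m(y)} .$$
The function $m$ is increasing and convex, and $m\ge1$. In particular, $\chi$ is bounded and
$$\chi\le\ell\quad\text{on }[0,1).\tag{8}$$

**Lemma 4.1.** *We have $\int_0^1\chi\,q=0$.*

*Proof.* Since $r'(x)=-2s(1+2/n^*)(x-y)$, we have
$$\big(\theta(1-x)^\theta r(x)^M\big)'=-\theta q(x)-2Ms\Big(1+\frac2{n^*}\Big)\chi(x)\,q(x).$$
The integral of the left-hand side over $(0,1)$ is $-\theta$, and $\int_0^1q=1$. ∎

### 4.2 The folded function

For $\kappa\ge0$ and $0<x\le1/2$, we set
$$G_\kappa(x)=\chi(x)-\kappa+\rho(x)\big(\chi(1-x)-\kappa\big)_+ .$$

**Lemma 4.2.** *Let $\kappa\ge0$ and $0<x<x'\le1/2$. If $G_\kappa(x)\ge0$, then $G_\kappa(x')\ge0$.*

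*Proof.* The function
$$\varphi(z)=m(z)\big(\chi(z)-\kappa\big)=z-y-\kappa\,m(z)$$
is concave on $[0,1)$. We have
$$m(x)\,G_\kappa(x)=\varphi(x)+\alpha(x)\,\varphi(1-x)_+,$$
where
$$\alpha(x)=\rho(x)\frac{m(x)}{m(1-x)}=\Big(\frac x{1-x}\Big)^\theta\beta(x)^{M-2}.$$
By (7),
$$\beta(x)=1-\frac{s}{m(x)}\cdot\frac{1-2x}{1-x},$$
so $\beta$ is non-decreasing on $(0,1/2]$. Since $M\ge2$, the function $\alpha$ is non-decreasing, with values in $(0,1]$. We distinguish two cases.

• Suppose that $\varphi(x)\ge0$. We have $x(1-x-y)\ge0$, $\ r(1-x)\le r(x)$, and
$$x(1-x-y)-(1-x)(x-y)=y(1-2x)\ge0 .$$
Therefore
$$\chi(1-x)=\frac{x(1-x-y)}{r(1-x)}\ge\frac{(1-x)(x-y)}{r(x)}=\chi(x)\ge\kappa .$$
Thus $\varphi(1-x)\ge0$. By concavity $\varphi(x')\ge0$, and so $G_\kappa(x')\ge0$.

• Suppose that $\varphi(x)<0$. The hypothesis then implies that $\varphi(1-x)>0$ and that $\varphi(x)+\alpha(x)\varphi(1-x)\ge0$. Let $D=\varphi(1-x)-\varphi(x)>0$, and write $x'=(1-\tau)x+\tau(1-x)$ with $0<\tau\le1/2$. By concavity,
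$$\varphi(x')\ge\varphi(x)+\tau D,\qquad\varphi(1-x')\ge\varphi(1-x)-\tau D .$$
Hence
$$m(x')G_\kappa(x')\ge\varphi(x')+\alpha(x)\varphi(1-x')\ge\varphi(x)+\alpha(x)\varphi(1-x)+\tau D\big(1-\alpha(x)\big)\ge0 .$$
This completes the second case. ∎

We now choose $\kappa$ and $L$ so that $G_\kappa$ and $p-Lq$ change sign at the same point.

**Lemma 4.3.** *There exist $\kappa\in[0,\chi(1/2)]$ and $L\ge1$ such that $\kappa(L-1)=0$ and*
$$\forall x\in(0,1/2)\qquad G_\kappa(x)\,\big(p(x)-Lq(x)\big)\ge0 .$$

*Proof.* The function $\psi=p/q$ is continuous on $[0,1/2]$ and $\psi(0)=1$. Also $G_0(1/2)>0$, because $y<1/2$. We can thus define
$$x_0=\max\{x\in[0,1/2]:\psi(x)\le1\},\qquad x_1=\inf\{x\in(0,1/2]:G_0(x)\ge0\}.$$
By lemma 3.1, $\psi\le1$ on $[0,x_0]$, while $\psi$ is non-decreasing and larger than $1$ on $(x_0,1/2]$. By lemma 4.2, $G_0<0$ on $(0,x_1)$ and $G_0\ge0$ on $(x_1,1/2]$.

• If $x_0\le x_1$, we take $\kappa=0$ and $L=\max(1,\psi(x_1))$. Then $\psi\le L$ on $(0,x_1)$ and $\psi\ge L$ on $(x_1,1/2)$. The product is thus non-negative, including at $x_1$ by continuity.

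• If $x_1<x_0$, we take $L=1$. The map $\kappa\mapsto G_\kappa(x_0)$ is continuous, it is non-negative at $0$ and it tends to $-\infty$. We choose $\kappa\ge0$ such that $G_\kappa(x_0)=0$. By lemma 4.2, $G_\kappa\ge0$ on $[x_0,1/2]$. In particular $G_\kappa(1/2)\ge0$, which forces $\kappa\le\chi(1/2)$.

It remains to check that $G_\kappa\le0$ on $(0,x_0)$. Suppose that $G_\kappa(x)>0$ for some $x<x_0$. Then $G_{\kappa'}(x)\ge0$ for some $\kappa'>\kappa$, and lemma 4.2 gives $G_{\kappa'}(x_0)\ge0$. This is impossible, since $G_\kappa(x_0)$ is strictly decreasing in $\kappa$. ∎

### 4.3 The lower bound on the homozygosity

**Proposition 4.4.** *For every $w\in\mathcal W_s$, we have $E_w(V)\ge y$.*

*Proof.* Let $\kappa,L$ be given by lemma 4.3, and let $d=p-Lq$. We define
$$T(x)=\begin{cases}\chi(x)-\kappa&\text{if }0<x\le1/2,\\ \big(\chi(x)-\kappa\big)_+&\text{if }1/2<x<1.\end{cases}$$
Since $T\ge0$ on $(1/2,1)$, lemmas 3.4 and 4.3 give, for $0<x<1/2$,
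$$T(x)d(x)+T(1-x)d(1-x)\ge G_\kappa(x)\,d(x)\ge0 .$$
Integrating, we obtain $\int_0^1Tp\ge L\int_0^1Tq$.

For $x>1/2$ we have $\kappa\le\chi(1/2)\le\ell(1/2)\le\ell(x)$. Together with (8), this shows that
$$\chi-\kappa\le T\le\ell-\kappa\quad\text{on }(0,1).$$
Since $p$ and $q$ are probability densities, lemma 4.1 yields
$$\int_0^1\ell\,p\ \ge\ \kappa+\int_0^1Tp\ \ge\ \kappa+L\int_0^1(\chi-\kappa)\,q\ =\ \kappa(1-L)\ =\ 0 .$$
The left-hand side equals $(E_w(V)-y)/m(y)$. ∎

## 5 The strong selection regime

In this section, limits are taken in the regime (2). In particular $\sigma\to\infty$, and we recall that $\theta=\sqrt\sigma\,e^{-\Lambda/2}$.

**Proposition 5.1.** *We have $n^*\sim\sqrt{2\sigma/\Lambda}$. Moreover, for any fixed $\eta\in(0,1)$, we have eventually*
$$\forall x\in[0,(1-\eta)y]\qquad q(x)\le2\sqrt\sigma\,e^{-\eta^2\Lambda/4},\tag{9}$$
*and*
$$\int_{(1-\eta)y}^{1/2}q\ \longrightarrow\ 1 .\tag{10}$$

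*Proof.* For $n>0$, set $y_n=1/(n+2)$ and $h_n=1+2/n$. Then
$$r_n(x)=1+s\,h_n\big(y_n^2-(x-y_n)^2\big),$$
and therefore
$$q_n(x)\le\theta(1-x)^{\theta-1}\exp\big(\sigma h_ny_n^2-\sigma(x-y_n)^2\big).\tag{11}$$
We fix $\gamma>0$ and we take $n=\gamma\sqrt{2\sigma/\Lambda}$. Then $n\to\infty$ and $\sigma h_ny_n^2\sim\Lambda/(2\gamma^2)$.

On $[0,1/2]$ we have $(1-x)^{\theta-1}\le2$. Splitting the integral at $1/2$, we get
$$I(n)\le2\sqrt\pi\,\exp\Big(\sigma h_ny_n^2-\frac\Lambda2\Big)+\exp\Big(\sigma h_ny_n^2-\sigma\Big(\frac12-y_n\Big)^2\Big).$$
If $\gamma>1$, both terms tend to $0$.

Next, uniformly for $x\in[y_n,y_n+\sigma^{-1/2}]$, we have $x\to0$ and $\theta x=O(\sqrt\Lambda\,e^{-\Lambda/2})$. On this interval,
$$(1-x)^{\theta-1}\ge1-o(1),\qquad M\ln r_n(x)\ge(1-o(1))\,\sigma y_n^2 .$$
It follows that
$$I(n)\ge(1-o(1))\exp\Big((1-o(1))\frac\Lambda{2\gamma^2}-\frac\Lambda2\Big),$$
which tends to $\infty$ if $\gamma<1$. Since $I$ is decreasing, we conclude that $n^*\sim\sqrt{2\sigma/\Lambda}$.

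We now apply (11) with $n=n^*$, for which $\sigma y^2\sim\Lambda/2$. For $x\le(1-\eta)y$, we obtain
$$q(x)\le2\sqrt\sigma\,\exp\Big(-\frac\Lambda2+\big(1-\eta^2+o(1)\big)\frac\Lambda2\Big),$$
which gives (9). Since $y\sqrt\sigma=O(\sqrt\Lambda)$, the mass of $q$ on $[0,(1-\eta)y]$ tends to $0$. By (11), its mass on $[1/2,1)$ is at most $\exp(-(1/4-o(1))\sigma)$. This proves (10). ∎

## 6 Synthesis

*Proof of theorem 2.1.* The first inequality is proposition 3.5, and the second one holds because $w^*\in\mathcal W_s$. By (4) and proposition 4.4, every $w\in\mathcal W_s$ satisfies
$$E_w(F)=E_w(V)\ge\frac1{n^*+2},$$
which is the third inequality. Finally, (1) is corollary 3.3. ∎

*Proof of theorem 2.2.* The equivalent of $n^*$ was obtained in proposition 5.1. We turn to the number of alleles in a sample. We have
$$E_w(K_k)=E_w\Big(\sum_i\big(1-(1-X_i)^k\big)\Big)=E_w\big(g_k(V)\big),\qquad g_k(x)=\sum_{j=0}^{k-1}(1-x)^j .$$
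The function $g_k$ is convex and non-increasing, and $g_k(x)\le\min(k,1/x)$. We fix $\eta\in(0,1)$. Since $ky\to\infty$, the estimates (1), (9) and (10) give, uniformly in $w\in\mathcal W_s$,
$$E_w(K_k)\le\frac1{(1-\eta)y}+(2+o(1))\sqrt\sigma\,e^{-\eta^2\Lambda/4}\big(1+\ln(ky)\big).$$
The last term is $O(n^*\Lambda^{3/2}e^{-\eta^2\Lambda/4})=o(n^*)$. As $\eta$ is arbitrary, the supremum over $\mathcal W_s$ is at most $(1+o(1))n^*$.

Conversely, by Jensen's inequality and theorem 2.1,
$$E_{w^*}(K_k)\ge g_k\Big(\frac1{n_e(w^*)}\Big)\ge n_e(w^*)\big(1-e^{-k/n_e(w^*)}\big)\sim n^* .$$
The first statement is proved.

Suppose now that $n_e(w)\sim n^*$, that is, $E_w(V/y)\to1$. We apply corollary 3.2, with $H$ the whole space, and (10). For every $\eta\in(0,1)$, we get
$$P_w\big(V\le(1-\eta)y\big)\to0 .$$
Hence $E_w((1-V/y)_+)\to0$. Since the mean of $V/y$ tends to $1$, it follows that $V/y\to1$ in $L^1$. Thus $n^*V\to1$ in probability.

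Finally, we fix $\varepsilon\in(0,1)$ and we set
$$s'=(1-\varepsilon)s,\qquad H=\{a\ge(1-s')c\},\qquad y'=\frac1{n^*(N,\theta,s')+2} .$$
The parameters $(N,\theta,s')$ also satisfy (2), and proposition 5.1 shows that $y'/y\to(1-\varepsilon)^{-1/2}$. We choose $\eta>0$ such that $(1-\eta)(1-\varepsilon)^{-1/2}>1$. Corollary 3.2 and (10), applied with $s'$ in place of $s$, give
$$P_w\big(V\le(1-\eta)y',\ H\big)\to0 .$$
On the other hand, $P_w(V>(1-\eta)y')\to0$, because $V/y\to1$ in probability. Therefore $P_w(H)\to0$. Outside $H$ we have $c>0$ and, by (5),
$$(1-\varepsilon)s<\Delta\le s .$$
Since $\varepsilon$ is arbitrary, $\Delta/s\to1$ in probability. ∎

## References

[1] J. L. Cherry. Heterozygote advantage cannot explain MHC diversity, but MHC diversity can explain heterozygote advantage. *eLife*, doi:10.7554/eLife.107256.

[2] D. A. Dawson. Introductory lectures on stochastic population systems. arXiv:1705.03781, section 11.3.2, 2017.

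[3] D. A. Dawson and S. Feng. Asymptotic behavior of the Poisson–Dirichlet distribution for large mutation rate. *Ann. Appl. Probab.*, 16:562–582, 2006.

[4] R. J. De Boer, J. A. M. Borghans, M. van Boven, C. Keşmir and F. J. Weissing. Heterozygote advantage fails to explain the high degree of polymorphism of the MHC. *Immunogenetics*, 55:725–731, 2004.

[5] S. N. Ethier and T. G. Kurtz. Convergence to Fleming–Viot processes in the weak atomic topology. *Stochastic Process. Appl.*, 54:1–27, 1994.

[6] W. J. Ewens. The maintenance of alleles by mutation. *Genetics*, 50:891–898, 1964.

[7] S. Feng. *The Poisson–Dirichlet Distribution and Related Topics*. Springer, 2010.

[8] P. Joyce, S. M. Krone and T. G. Kurtz. When can one detect overdominant selection in the infinite-alleles model? *Ann. Appl. Probab.*, 13:181–212, 2003.

[9] M. Kimura and J. F. Crow. The number of alleles that can be maintained in a finite population. *Genetics*, 49:725–738, 1964.

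[10] R. C. Lewontin, L. R. Ginzburg and S. D. Tuljapurkar. Heterosis as an explanation for large amounts of genic polymorphism. *Genetics*, 88:149–169, 1978.

[11] T. Maruyama and M. Nei. Genetic variability maintained by mutation and overdominant selection in finite populations. *Genetics*, 98:441–459, 1981.

[12] M. Siljestam and C. Rueffler. Heterozygote advantage can explain the extraordinary diversity of immune genes. *eLife*, 13:e94587, 2024.

[13] N. Takahata. A simple genealogical structure of strongly balanced allelic lines and trans-species evolution of polymorphism. *Proc. Natl. Acad. Sci. USA*, 87:2419–2423, 1990.

[14] G. A. Watterson. Heterosis or neutrality? *Genetics*, 85:789–814, 1977.

[15] S. Wright. Adaptation and selection. In *Genetics, Paleontology and Evolution*, pages 365–389. Princeton University Press, 1949.

[16] Y. Zhou. Asymptotic behaviour of an infinitely-many-alleles diffusion with symmetric overdominance. arXiv:1303.6797, 2013.
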